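\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Optimal Stein--Malliavin bounds in total variation\\ for invariant measures of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kusuoka and Tudor bounded the total variation distance between the law of a Wiener functional and the invariant measure of a one-dimensional diffusion, provided that the diffusion coefficient stays away from zero. We remove this hypothesis. For each target we find the best possible bound in terms of their discrepancy, up to a constant factor. For the Gamma target and a Wiener chaos of arbitrary order we obtain the optimal rates in terms of the third and fourth moments. In particular, for shape parameter at least $2$, the total variation distance is comparable to the larger of the two moment errors.
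\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60F05, 60H07, 60J60.

\section{Introduction}
Consider an isonormal Gaussian process with Malliavin derivative $D$ and Ornstein--Uhlenbeck generator $L$, and a probability measure $\mu$ with a continuous positive density $p$ on an interval $S=(l,u)$. One can view $\mu$ as the invariant measure of a diffusion $dX_t=b(X_t)dt+\sqrt{a(X_t)}\,dW_t$, see \cite{BSS}. Extending the method of Nourdin and Peccati \cite{NP1}, Kusuoka and Tudor \cite[Theorem 1]{KT} compared $\mu$ with the law of an $S$-valued random variable $Y$ by means of the discrepancy
\[
\Delta(Y)=\E\Big|\tfrac12a(Y)+\E\big[\langle D(-L)^{-1}\{b(Y)-\E b(Y)\},DY\rangle\,\big|\,Y\big]\Big| .
\]
Their theorem gives
\begin{equation}\label{KT}
d(\law(Y),\mu)\le C\Delta(Y)+C|\E b(Y)|
\end{equation}
for the Wasserstein and Fortet--Mourier distances under boundary conditions on $a$ and $b$. For the Kolmogorov and total variation distances it requires $\inf_Sa>0$. This excludes the Gamma, uniform, Beta, log-normal and Pareto laws, which are five of their six examples.

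Our first purpose is to find what replaces (\ref{KT}) in total variation when nothing is assumed about $a$. The answer is given by the function
\begin{equation}\label{Lambda}
\Lambda(\delta)=\sup_{x\in S}\ \min\Big\{\frac{2\delta}{a(x)},\ \frac{a(x)p(x)}{2|b(x)|}\Big\},
\end{equation}
which tends to zero with $\delta$. For a non-increasing drift we prove in Theorem \ref{main} that
\begin{equation}\label{intro1}
d_{TV}(\law(Y),\mu)\le 3\Lambda(\Delta(Y))+\frac{2|\E b(Y)|}{\int|b|\,d\mu}.
\end{equation}
The same holds with other constants if, as in \cite{KT}, the drift is non-increasing only near $l$ and $u$. The density may be unbounded, the variance may be infinite, and $Y$ may leave $S$. Conversely, whenever $\int a\,d\mu<\infty$, no function smaller than $\Lambda/(1+\Lambda)$ can replace $3\Lambda$ (Theorem \ref{sharp}). Thus, for such targets, (\ref{KT}) holds in total variation exactly when $\inf_Sa>0$. For the Gamma law with shape $\alpha$, the correct order is $\Delta(Y)^{\alpha/(\alpha+1)}$.

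Our second purpose is to determine how much better one can do on a Wiener chaos. Let $\mu$ be the Gamma law with shape $\alpha$ and rate one. Let $Y=F+\alpha$, where $F$ is a multiple integral of any order $q\ge2$ with variance $\alpha$. Denote by $M$ the larger of the errors in the third and fourth central moments. We prove in Theorem \ref{chaos} that
\begin{equation}\label{intro2}
cM\le d_{TV}(\law(Y),\mu)\le CM^{\min\{1,\alpha/2\}},\qquad
cM\le d_W(\law(Y),\mu)\le CM^{\min\{1,(\alpha+1)/2\}} .
\end{equation}
For chi-square targets with at least four degrees of freedom, the total variation distance is therefore of the exact order $M$. With one, two or three degrees of freedom this is false, and the exponents $1/4$, $1/2$, $3/4$ are attained in every even chaos.

Let us describe the closest earlier work. Solutions of Stein's equation for general targets are estimated in \cite{Do,EV,ES,RS}, and \cite{KT2} bounds $\Delta(Y)$ from above by a power of the total variation distance. Total variation bounds for general targets appear in \cite{PP,ES}, but with the discrepancy weighted by $1/a(Y)$. The weighted quantity is not controlled by $\Delta(Y)$ when $a$ degenerates. Kolmogorov bounds can be derived from Wasserstein bounds by smoothing \cite{GL}. For the Gamma law this gives the exponent $\min\{\frac12,\frac{\alpha}{\alpha+1}\}$, and it gives nothing in total variation.

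On a fixed chaos, convergence to the Gamma law was characterized by four moments in \cite{NP2}, and the bound $d_W\le C\sqrt M$ is due to \cite{NP1,DP}. Azmoodeh, Eichelsbacher and Knichel \cite{AEK0,AEK} asked whether the square root can be removed, as in the optimal fourth moment theorem for the normal law \cite{NP3}. In \cite{AEK} they proved that it can for $q=2$ and a distance $d_2$ defined by twice differentiable test functions. We are not aware of an earlier optimal rate for $q>2$, or for the distances in (\ref{intro2}). Our proof uses the spectrum of $L$ in place of contractions. We owe this point of view to \cite{Le,ACP} and, for expansions beyond the first order around the normal law, to Mansanarez, Poly and Swan \cite{MPS}. The additional difficulty here is the endpoint of the support, which is responsible for the exponents in (\ref{intro2}).

The paper is organized as follows. Section 2 collects the facts we need from Malliavin calculus. Section 3 contains the general bound. In Section 4 we show that it is optimal and compute it for the usual distributions. Section 5 treats Gamma approximation on a Wiener chaos.

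\section{Preliminaries}
We refer to \cite{N,NPbook} for the following facts. Let $W$ be an isonormal Gaussian process over an infinite-dimensional separable Hilbert space $H$. We write $\|\cdot\|$ for the norm of $H$ and of its tensor powers, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The $j$th Wiener chaos $\mathcal H_j$ is the eigenspace of $L$ for the eigenvalue $-j$. We put $\mathcal P_n=\mathcal H_0\oplus\dots\oplus\mathcal H_n$, and $Q_j$ denotes the projection of $Q$ on $\mathcal H_j$. The product of elements of $\mathcal P_n$ and $\mathcal P_{n'}$ lies in $\mathcal P_{n+n'}$. By hypercontractivity,
\begin{equation}\label{hyper}
\|Q\|_r\le C_{n,r}\|Q\|_2,\qquad Q\in\mathcal P_n,\quad r<\infty .
\end{equation}
Every non-constant element of $\mathcal P_n$ has a density.

For $V\in\mathbb D^{1,2}$ and $Z$ in the domain of $L$ we have $\E[VLZ]=-\E\langle DV,DZ\rangle$. The chain rules read $D\psi(Z)=\psi'(Z)DZ$ and $L\psi(Z)=\psi'(Z)LZ+\psi''(Z)\|DZ\|^2$. If $Y\in\mathbb D^{1,2}$ and $b(Y)\in L^2(\Omega)$, we set
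\[
G_Y=-\langle D(-L)^{-1}\{b(Y)-\E b(Y)\},DY\rangle\in L^1(\Omega).
\]
Then, for $g\in C^1(\R)$ with bounded derivative,
\begin{equation}\label{ibp}
\E[b(Y)g(Y)]=-\E[g'(Y)G_Y]+\E[b(Y)]\,\E[g(Y)] .
\end{equation}
If $Y$ has a density, this holds for all Lipschitz $g$.

Each distance that we use is the supremum of $|\E f(Y)-\int f\,d\mu|$ over a class of functions $f$. The class consists of the indicators of Borel sets for $d_{TV}$, the indicators of half-lines for $d_K$, and the $1$-Lipschitz functions for $d_W$. For $d_2$ it consists of the $C^1$ functions such that $f$ and $f'$ are $1$-Lipschitz. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\section{The general theory}
\subsection{The target and its coefficients}
Let $p$ be a continuous and strictly positive probability density on $S=(l,u)$, where $-\infty\le l<u\le\infty$, and let $\mu(dx)=p(x)dx$. The drift $b$ is a continuous function on an interval $J\supseteq S$. We assume throughout that:
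\begin{itemize}
\item $b\in L^1(\mu)$, $\int b\,d\mu=0$, and for some $k\in S$ we have $b>0$ on $(l,k)$ and $b<0$ on $(k,u)$;
\item there are $l'\le k\le u'$ in $S$ such that $b$ is non-increasing on $J\cap(-\infty,l']$ and on $J\cap[u',\infty)$.
\end{itemize}
For $J=S$ the second condition is that of \cite[Proposition 2]{KT}. If $b$ is non-increasing on $J$ we take $l'=u'=k$. The basic example is $b(x)=m-x$ on $J=\R$, where $m$ is the mean of $\mu$.

For $x\in S$ define
\[
h(x)=\int_l^xb\,d\mu,\qquad \tau(x)=\frac{a(x)}2=\frac{h(x)}{p(x)},\qquad \theta(x)=\frac{h(x)}{|b(x)|},
\]
with $\theta(k)=\infty$, and put $\tau=0$ outside $S$. The function $h$ is positive, increases on $(l,k]$, decreases on $[k,u)$ and tends to zero at $l$ and $u$. Hence $\theta:S\to(0,\infty]$ is continuous, strictly increasing on $(l,l']$, strictly decreasing on $[u',u)$, and tends to zero at $l$ and $u$. The monotonicity of $b$ also gives
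\begin{equation}\label{tail}
\mu((l,x))\le\theta(x)\quad(x\le l'),\qquad \mu((x,u))\le\theta(x)\quad(x\ge u').
\end{equation}
In this notation $\Lambda(\delta)=\sup_S\min\{\delta/\tau,\theta\}$. For each $t>0$ the set $\{\theta\ge t\}$ is compact, so $\tau$ has a positive lower bound on it. Therefore $\Lambda(\delta)\to0$ as $\delta\to0$.

We call $Y$ \emph{admissible} if it is $J$-valued, belongs to $\mathbb D^{1,2}$ and satisfies $b(Y)\in L^2(\Omega)$. For such $Y$ we put
\[
\Delta(Y)=\E\Big[\big|\E[G_Y|Y]-\tau(Y)\big|\,1_{\{Y\in S\}}\Big].
\]
When $Y$ is $S$-valued, this is the quantity defined in the introduction.

\subsection{Stein's bound in total variation}
The solution of Stein's equation with a bounded right-hand side has a derivative of size $1/\tau$. We avoid this singularity by solving the equation only on a smaller interval and asking for an inequality outside it.

Fix $x_-\in(l,l')$ and $x_+\in(u',u)$, and put
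\[
I=(x_-,x_+),\qquad \Sigma=\mu(I)+\theta(x_-)+\theta(x_+).
\]
By (\ref{tail}), $\Sigma\ge1$. Define
\[
C_1=\frac1{\min\{h(l'),h(u')\}},\qquad C_2=1+C_1\max_{[l',u']}|b| .
\]
Let $\mathcal G_I$ be the set of $g\in C^1(\R)$ such that $|g|\le C_1$, $\tau|g'|\le C_2$, and $g'=0$ outside $I$.

\begin{prop}\label{subsol}
Let $f:\R\to[0,1]$ be continuous with compact support in $I$, and let $\bar f=\Sigma^{-1}\int f\,d\mu$. There is $g\in\mathcal G_I$ such that $\tau g'+bg\le f-\bar f$ on $J$.
\end{prop}

\begin{proof}
For $x\in[x_-,x_+]$ define $g$ by
\[
h(x)g(x)=-\bar f\,\theta(x_-)+\int_{x_-}^x(f-\bar f)\,d\mu
=\bar f\,\theta(x_+)-\int_x^{x_+}(f-\bar f)\,d\mu .
\]
The two expressions agree by the definition of $\bar f$. Differentiation gives $\tau g'+bg=f-\bar f$ on $[x_-,x_+]$. Since $b(x_\pm)g(x_\pm)=-\bar f$ and $f(x_\pm)=0$, we have $g'(x_\pm)=0$. We may thus extend $g$ by constants to a $C^1$ function on $\R$. On the two sides of $J\setminus I$ the monotonicity of $b$ gives $bg=-\bar f\,b/b(x_\pm)\le-\bar f$. This proves the inequality.

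By symmetry it suffices to check the bounds for $x\in[x_-,k]$. Put
\[
A(x)=\theta(x_-)+\mu((x_-,x))\le\Sigma,\qquad f_-(x)=\frac1{A(x)}\int_{x_-}^xf\,d\mu\in[0,1].
\]
Then $hg=A(f_--\bar f)$. Since $\bar f\le1/\Sigma$,
\begin{equation}\label{gbound}
|g(x)|\le\max\Big\{\frac{\mu((l,x))}{h(x)},\ \frac{A(x)}{\Sigma\,h(x)}\Big\}.
\end{equation}
For $x\le l'$ we have $h(x)=b(x_-)\theta(x_-)+\int_{x_-}^xb\,d\mu\ge b(x)A(x)$, and hence $(A/h)'=p(h-bA)/h^2\ge0$. In the same way, by (\ref{tail}), the first ratio in (\ref{gbound}) is non-decreasing on $[x_-,l']$. On $[l',k]$ both ratios are at most $1/h(l')$. Thus $|g|\le C_1$.

On $[l',k]$ the equation now gives $\tau|g'|\le C_2$. On $[x_-,l']$ we have $\gamma:=bA/h\in[0,1]$ and
\[
\tau g'=f-\big((1-\gamma)\bar f+\gamma f_-\big)\in[-1,1].\qedhere
\]
\end{proof}

\begin{prop}\label{local}
For every admissible $Y$,
\[
d_{TV}(\law(Y),\mu)\le\theta(x_-)+\theta(x_+)+\sup_{g\in\mathcal G_I}\big|\E[g'(Y)(G_Y-\tau(Y))]\big|+C_1|\E b(Y)| .
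\]
\end{prop}

\begin{proof}
For a Borel set $B$,
\[
\mu(B)-P(Y\in B)\le\mu(I^c)+\mu(B\cap I)-P(Y\in B\cap I).
\]
We can approximate $1_{B\cap I}$ in $L^1(\mu+\law(Y))$ by functions $f$ as in Proposition \ref{subsol}. It is therefore enough to bound $\mu(I^c)+\int f\,d\mu-\E f(Y)$ for such $f$. By Proposition \ref{subsol} and (\ref{ibp}),
\[
\bar f-\E f(Y)\le\E[g'(Y)(G_Y-\tau(Y))]+C_1|\E b(Y)| .
\]
Moreover,
\[
\mu(I^c)+\int f\,d\mu-\bar f\le\mu(I^c)+\mu(I)\Big(1-\frac1\Sigma\Big)=\frac{\theta(x_-)+\theta(x_+)}{\Sigma}.
\]
Add the two inequalities and use $\Sigma\ge1$.
\end{proof}

We can now prove the general bound.

\begin{theorem}\label{main}
Let $\theta_0=\min_{[l',u']}\theta\in(0,\infty]$ and $C_3=\max\{2+C_2,1/\theta_0\}$. For every admissible $Y$,
\[
d_{TV}(\law(Y),\mu)\le C_3\,\Lambda(\Delta(Y))+C_1|\E b(Y)| .
\]
If $b$ is non-increasing, then $C_3=3$ and $C_1=2/\int|b|\,d\mu$.
\end{theorem}

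\begin{proof}
We may assume that $\delta=\Delta(Y)$ is finite. Let $t>\Lambda(\delta)$. If $t\ge\theta_0$, then $d_{TV}\le1\le C_3t$. Otherwise $\{\theta>t\}$ is an interval $I=(x_-,x_+)$ with $x_-<l'$, $x_+>u'$ and $\theta(x_\pm)=t$. By the definition of $\Lambda$, we have $\delta/\tau<t$ on $I$. Conditioning on $Y$, we get for $g\in\mathcal G_I$
\[
\big|\E[g'(Y)(G_Y-\tau(Y))]\big|\le C_2\sup_I\frac\delta\tau\le C_2t .
\]
Proposition \ref{local} gives $d_{TV}\le(2+C_2)t+C_1|\E b(Y)|$. Let $t$ decrease to $\Lambda(\delta)$.

If $b$ is non-increasing, then $l'=u'=k$, so $C_2=1$, $\theta_0=\infty$ and $h(k)=\frac12\int|b|\,d\mu$.
\end{proof}

\begin{remark}
a) If $\inf_Sa>0$, then $\Lambda(\delta)\le2\delta/\inf_Sa$, and we recover (\ref{KT}). For every target, $\Delta(Y_n)\to0$ and $\E b(Y_n)\to0$ imply convergence to $\mu$ in total variation.

b) Some condition on $b$ near the endpoints is necessary. For the uniform law on $(0,1)$ and $b(x)=x(1-x)(1-2x)$ we have $a(x)=x^2(1-x)^2$. The constants $Y_n=1/n$ then satisfy $\Delta(Y_n)+|\E b(Y_n)|\to0$, while $d_{TV}=1$.
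\end{remark}

\section{Significance of the bound}
In \cite[Section 4]{KT} the bound is tested on random variables whose law is exactly $\mu$. Here we test it at every value of the discrepancy.

\subsection{Optimality for each target}
We assume in this subsection that $\int a\,d\mu<\infty$. For $b(x)=m-x$ this means that $\mu$ has finite variance.

\begin{theorem}\label{sharp}
Let $\delta>0$ and $0<s<\Lambda(\delta)/(1+\Lambda(\delta))$. There is an admissible $Y$ with values in a compact subset of $S$ such that
\[
\E b(Y)=0,\qquad \Delta(Y)=\E|G_Y-\tau(Y)|\le\delta,\qquad d_{TV}(\law(Y),\mu)\ge s,\qquad d_K(\law(Y),\mu)\ge \frac s2 .
\]
In particular, if $b$ is non-increasing,
\[
\frac{\Lambda(\delta)}{1+\Lambda(\delta)}\le\sup\big\{d_{TV}(\law(Y),\mu):\ Y\text{ admissible},\ \E b(Y)=0,\ \Delta(Y)\le\delta\big\}\le3\Lambda(\delta).
\]
\end{theorem}

\begin{proof}
We first show that $\tau\theta=h^2/|h'|$ has lower limit zero at both endpoints. Otherwise $(1/h)'$ is bounded near one of them, so $h(z)\ge c/(1+|z|)$ there. Since $h\to0$, that endpoint is infinite. This contradicts $\int h(z)\,dz=\int\tau\,d\mu<\infty$.

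Choose $x\ne k$ such that $\min\{\delta/\tau(x),\theta(x)\}>s/(1-s)$. By symmetry, assume $x<k$. For $z_-\in(l,x)$ and $z_+\in(k,u)$ define
\[
\pi=\mu|_{(z_-,z_+)}+\theta(z_-)\boldsymbol\delta_{z_-}+\theta(z_+)\boldsymbol\delta_{z_+},
\]
where $\boldsymbol\delta_z$ is the Dirac mass at $z$. Take $z_+$ so close to $u$ that $\pi((x,u))\le1$. For $r\in(0,1]$ consider the probability measure
\[
\nu=\frac1{\Sigma_r}\Big(r\,\pi|_{(l,x)}+(1-r)\theta(x)\boldsymbol\delta_x+\pi|_{(x,u)}\Big).
\]
Its normalizing constant satisfies $\Sigma_r\ge\mu((x,k))$. The mass $\nu(\{x\})$ is zero for $r=1$, and its limit as $r\to0$ is at least $\theta(x)/(1+\theta(x))>s$. Choose $r$ so that $\nu(\{x\})=s$. Since $\mu$ has no atoms, $d_{TV}(\nu,\mu)\ge s$ and $d_K(\nu,\mu)\ge s/2$.

The density $p_\nu$ of the absolutely continuous part of $\nu$ has a positive lower bound on $(z_-,z_+)$. The non-decreasing map $T$ that sends $N(0,1)$ to $\nu$ is therefore Lipschitz. For a unit vector $e\in H$, the random variable $Y=T(W(e))$ is admissible and has law $\nu$.

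Since $|b|\theta=h$, the function $y\mapsto\E[b(Y);Y\le y]$ equals $rh/\Sigma_r$ on $[z_-,x)$, equals $h/\Sigma_r$ on $[x,z_+)$, and vanishes elsewhere. So it equals $\tau p_\nu$ almost everywhere, and $\E b(Y)=0$. For continuous $\phi$ with compact support, (\ref{ibp}) with $g(y)=\int_y^\infty\phi$ gives
\[
\E[\phi(Y)G_Y]=\int\phi(y)\tau(y)p_\nu(y)\,dy
\]
(this is the computation behind the density formula of \cite{NV}). Thus $\E[G_Y|Y]$ vanishes when $Y$ is at one of the three atoms, and equals $\tau(Y)$ otherwise. It follows that
\[
\Delta(Y)\le s\tau(x)+\frac{(\tau\theta)(z_-)+(\tau\theta)(z_+)}{\mu((x,k))}.
\]
As $s\tau(x)<\delta$, the first paragraph allows us to choose $z_\pm$ so that $\Delta(Y)\le\delta$.

Finally, $G_Y$ is a function of $W(e)$. It vanishes on the three intervals where $T$ is constant, and $T$ is injective elsewhere. Hence $G_Y=\E[G_Y|Y]$.
\end{proof}

\begin{corollary}\label{linear}
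The linear bound (\ref{KT}) holds for all admissible $Y$, with $d=d_{TV}$ or with $d=d_K$, if and only if $\inf_Sa>0$. In that case, if $b$ is non-increasing, the best coefficient of $\Delta(Y)$ for $d_{TV}$ is $2/\inf_Sa$.
\end{corollary}

\begin{proof}
As $\delta\downarrow0$, the ratio $\Lambda(\delta)/\delta=\sup_S\min\{1/\tau,\theta/\delta\}$ increases to $2/\inf_Sa$. Theorem \ref{sharp} gives the necessity and the lower bound on the coefficient. For the converse, let $x_-\to l$ and $x_+\to u$ in Proposition \ref{local}.
\end{proof}

\subsection{The Gamma, Beta, uniform and Pareto distributions}
Take $b(x)=m-x$. A part of $S$ on which $\tau$ is bounded below contributes $O(\delta)$ to $\Lambda(\delta)$. Suppose that $l=0$ and $p(x)\asymp x^{\alpha-1}$ near $0$. Then $\tau(x)\asymp x$ and $\theta(x)\asymp x^\alpha$ there, so this endpoint contributes
\[
\sup_{x>0}\min\{\delta/x,\,x^\alpha\}=\delta^{\alpha/(\alpha+1)}
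\]
up to constants. As $\delta\to0$ we obtain the following optimal orders, for both $d_{TV}$ and $d_K$.
\begin{center}
\begin{tabular}{l|l}
target & order of $\Lambda(\delta)$\\ \hline
normal, Laplace & $\delta$\\
Gamma with shape $\alpha$ & $\delta^{\alpha/(\alpha+1)}$\\
Beta$(\alpha,\beta)$ & $\delta^{\gamma/(\gamma+1)}$, where $\gamma=\min\{\alpha,\beta\}$\\
uniform, Pareto with finite variance & $\delta^{1/2}$
\end{tabular}
\end{center}

\begin{remark}
Theorem 3.5(ii) of the arXiv version of \cite{KT2} quotes the linear total variation bound under a hypothesis meant to include the Gamma law. By Corollary \ref{linear}, the bound does not hold for that law. The convergence in total variation deduced from it in \cite[Theorem 4.2]{KT2} follows, under our assumptions, from Theorem \ref{main}.
\end{remark}

\subsection{The log-normal distribution}
Let $\mu$ be the law of $e^N$ with $N\sim N(0,1)$, and let $b(x)=e^{1/2}-x$. The function $\tau$ is bounded below on $[1,\infty)$. As $y\to\infty$, the Gaussian tail estimate gives $\theta(e^{-y})\asymp e^{-y^2/2}/y$ and $\tau(e^{-y})\asymp e^{-y}/y$. The two terms in (\ref{Lambda}) balance when $y^2/2+y+2\log y=\log(1/\delta)$, that is, for $y=\sqrt{2\log(1/\delta)}-1+o(1)$. Hence
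\[
\Lambda(\delta)\asymp\delta\,\sqrt{\log(1/\delta)}\;e^{\sqrt{2\log(1/\delta)}}\qquad(\delta\to0).
\]

\section{Example: Gamma approximation on a Wiener chaos}
Let $\alpha>0$ and $p(x)=x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $S=(0,\infty)$. We take $b(x)=\alpha-x$ on $J=\R$, so that $\tau(x)=x$ on $S$. Fix $q\ge2$ and $F\in\mathcal H_q$ with $\E F^2=\alpha$, and put
\[
Y=F+\alpha,\qquad e_3=\E F^3-2\alpha,\qquad e_4=\E F^4-3\alpha^2-6\alpha,\qquad M=\max\{|e_3|,|e_4|\}.
\]
The numbers $e_3$ and $e_4$ are also the differences between the third and fourth cumulants of $Y$ and those of $\mu$. In the normalization of \cite{NP2,AEK}, the variable $2F$ approximates the centered Gamma law with parameter $\nu=2\alpha$.

\begin{theorem}\label{chaos}
There are $c,C>0$, depending only on $\alpha$ and $q$, such that the distances between $\law(Y)$ and $\mu$ satisfy
\begin{gather*}
cM\le d_K\le d_{TV}\le CM^{\min\{1,\alpha/2\}},\\
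cM\le d_W\le CM^{\min\{1,(\alpha+1)/2\}},\qquad cM\le d_2\le CM .
\end{gather*}
If $2\alpha$ is an integer and $q$ is even, none of the exponents in the upper bounds can be increased, including the one for $d_K$.
\end{theorem}

For odd $q$ we have $\E F^3=0$, so $M\ge2\alpha$ and no convergence is possible. When $2\alpha$ is not an integer, we make no claim that the exponents below one are attained. In the rest of this section, constants depend only on $\alpha$, $q$ and the parameters indicated.

\subsection{A differential equation}
Here $G_Y=\|DY\|^2/q$. We put $R=G_Y-Y$ and note that
\begin{equation}\label{pos}
Y+R=\|DY\|^2/q\ge0 .
\end{equation}
We recall the spectral argument of \cite{ACP}. Let $\Pi=F^2-2F-\alpha$, a centered element of $\mathcal P_{2q}$. The chain rule gives $R=(1+\frac L{2q})\Pi$. Hence $R=\sum_{j=1}^{2q-1}R_j$ and $\E R^2\le\E[\Pi R]$. Using $\E[F^nG_Y]=\E F^{n+2}/(n+1)$, we find
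\begin{equation}\label{moments}
\E[RF]=\tfrac12e_3,\qquad \E R^2\le\tfrac13e_4-2e_3\le\tfrac73M .
\end{equation}
If $R=0$, then $Y$ has law $\mu$ by Theorem \ref{main}, and there is nothing to prove. We assume $R\ne0$ and set
\[
\eps=\sqrt M>0 .
\]
By (\ref{hyper}), $\|QR\|_2\le C_n\eps\|Q\|_2$ for $Q\in\mathcal P_n$.

For $Q\in\mathcal P_n$, let $m_Q$ be the density of the signed measure $B\mapsto\E[Q;Y\in B]$. It satisfies $\int_B|m_Q|\le\E[|Q|;Y\in B]$. Put
\[
U_Q(x)=\E[Q(x-Y)^+],\qquad \varphi_Q(t)=\E[Qe^{itY}].
\]
Then $U_Q'(x)=\E[Q;Y\le x]$ and $U_Q''=m_Q$ almost everywhere.

Now let $Q\in\mathcal H_j$ and $\lambda=j/q$. For $\psi\in C^2(\R)$ with bounded first and second derivatives, the identity $\E[QL\psi(Y)]=-j\E[Q\psi(Y)]$ reads
\[
\E\big[Q\{Y\psi''(Y)+(\alpha-Y)\psi'(Y)+\lambda\psi(Y)\}\big]=-\E[QR\,\psi''(Y)] .
\]
We apply it to $\psi(y)=\int\phi(x)(x-y)^+dx$, with $\phi$ continuous and compactly supported, and to $\psi(y)=e^{ity}$. This gives
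\begin{align}
xU_Q''+(x-\alpha)U_Q'+(\lambda-1)U_Q&=-m_{QR}\qquad\text{a.e.},\label{ode}\\
t(1-it)\varphi_Q'-(\lambda+i\alpha t)\varphi_Q&=-t^2\varphi_{QR}.\label{fode}
\end{align}
For $Q=R_j$ the right-hand sides are of order $M$, although we only know that $R_j$ is of order $\sqrt M$. The next lemma transfers this gain to the solutions, away from the endpoint. It relies on the inequality $\lambda<2$.

\begin{lemma}\label{bulk}
Let $Q=R_j$ with $1\le j<2q$. For all $n\ge0$ and $x_0>0$,
\[
\sup_{|t|\le1}|\varphi_Q^{(n)}(t)|\le C_nM,\qquad \int_{x_0}^\infty\big(|U_Q'|+|m_Q|\big)\,dx\le C(x_0)M .
\]
\end{lemma}

\begin{proof}
Put $\kappa=\E[QY]$. By orthogonality and (\ref{moments}), $\kappa=0$ unless $\lambda=1$, and $|\kappa|\le M$. We have $\varphi_Q(t)=i\kappa t+O(t^2)$ and $0<\lambda<2$. Hence $t^{-\lambda}\varphi_Q(t)\to i\kappa$ as $t\downarrow0$. By (\ref{fode}), for $t>0$,
\[
\big(t^{-\lambda}(1-it)^{\alpha+\lambda}\varphi_Q\big)'=-t^{1-\lambda}(1-it)^{\alpha+\lambda-1}\varphi_{QR}.
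\]
Integrating, and using complex conjugation for $t<0$, we obtain
\begin{equation}\label{phiQ}
\varphi_Q(t)=\frac{i\kappa t}{(1-it)^{\alpha+1}}-t^2B(t),\qquad
B(t)=\int_0^1v^{1-\lambda}\,\frac{(1-itv)^{\alpha+\lambda-1}}{(1-it)^{\alpha+\lambda}}\,\varphi_{QR}(tv)\,dv .
\end{equation}
We have $|\varphi_{QR}^{(n)}|\le\E|QRY^n|\le C_nM$. Splitting the integral at $v=1/|t|$ when $|t|>1$ shows that
\[
\int_0^1v^{1-\lambda}(1+|t|v)^{\alpha+\lambda-1}dv\le C(1+|t|)^{\alpha+\lambda-1}.
\]
Therefore $|B^{(n)}(t)|\le C_nM/(1+|t|)$, which proves the first assertion.

Define $U=U_Q+\kappa1_{(0,\infty)}$. For $x>0$ we have $U(x)=\E[Q(Y-x)^+]$, so $U$ and $U'$ decrease faster than any power at infinity. Taylor's formula at $0$ and (\ref{phiQ}) give
\[
\int e^{itx}U(x)\,dx=\frac{i\kappa t-\varphi_Q(t)}{t^2}=i\kappa\,\frac{1-(1-it)^{-\alpha-1}}t+B(t).
\]
This function and its second derivative are bounded by $CM/(1+|t|)$. By Plancherel's theorem, the $L^2(\R)$ norm of $(1+x^2)U$ is at most $CM$. The Cauchy--Schwarz inequality gives
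\begin{equation}\label{UL1}
\int(1+|x|)|U(x)|\,dx\le CM .
\end{equation}
Since $(\lambda-1)\kappa=0$, the function $U$ satisfies (\ref{ode}) on $(0,\infty)$. Integrating that equation from $x$ to $\infty$, we get
\[
xU'(x)+(x-\alpha-1)U(x)=\int_x^\infty\big(m_{QR}-(2-\lambda)U\big)\,dy .
\]
By (\ref{UL1}) and Fubini's theorem, $\int_0^\infty x|U'|\,dx\le CM+\E|QRY|\le CM$. Finally, (\ref{ode}) gives $|m_Q|\le C(x_0)(|U'|+|U|+|m_{QR}|)$ on $[x_0,\infty)$.
\end{proof}

\subsection{Estimates near the endpoint}
We first show that, down to the scale $\eps$, the variable $Y$ puts no more mass near the origin than $\mu$ does, up to a constant. We need this with polynomial weights. H\"older's inequality would lose part of the exponent, so we build the weights into the argument.

\begin{lemma}\label{ball}
For $Q\in\mathcal P_n$ and $x\ge\eps$,
\begin{gather}
\E[|Q|;Y\le x]\le C_n\|Q\|_2\,x^\alpha,\qquad \E[|Q|(x-Y)^+]\le C_n\|Q\|_2\,x^{\alpha+1},\label{ball1}\\
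\int_x^\infty y^{-\alpha-1}|m_Q(y)|\,dy\le C_n\|Q\|_2/x .\label{ball2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: a slowly varying majorant.} For non-zero $Q\in\mathcal P_n$ define $Q^*>0$ by
\[
(Q^*)^2=(n+1)\Big(\|Q\|_2^2+\sum_{j=0}^n\sum_{i=0}^j\|D^iQ_j\|^2\Big).
\]
The right-hand side lies in $\mathcal P_{2n}$ and has a positive lower bound, so $Q^*$ is smooth in the Malliavin sense. We have
\[
\big\|D\|D^iQ_j\|^2\big\|\le2\|D^iQ_j\|\,\|D^{i+1}Q_j\|,\qquad
L\|D^iQ_j\|^2=2\|D^{i+1}Q_j\|^2-2(j-i)\|D^iQ_j\|^2 .
\]
Summing, we get $\|D(Q^*)^2\|\le2(Q^*)^2$ and $L(Q^*)^2\ge-2n(Q^*)^2$. By the chain rules and (\ref{hyper}),
\begin{equation}\label{star}
|Q|\le Q^*,\qquad\|DQ^*\|\le Q^*,\qquad LQ^*\ge-(n+1)Q^*,\qquad\|Q^*\|_r\le C_{n,r}\|Q\|_2 .
\end{equation}
Let $\rho=R^*$, defined with $n=2q$, and let $Z=Y+2\rho$. By (\ref{pos}), $Z\ge\|DY\|^2/q+\rho>0$. Consequently,
\begin{equation}\label{Z}
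\|DZ\|\le\sqrt{qZ}+2Z,\qquad LZ=q(\alpha-Y)+2L\rho\ge q\alpha-CZ .
\end{equation}

\emph{Step 2: small values of $Z$.} Let $V=Q^*(1+\rho/\eps)^{\alpha+1}$. By (\ref{star}) and (\ref{moments}), $\|DV\|\le(\alpha+2)V$ and $\E V\le C_n\|Q\|_2$. The function $\Phi(z)=\E[V(z-Z)^+]$ is Lipschitz, and $\E[VZ;Z<z]=z\Phi'(z)-\Phi(z)$ for almost every $z$. Integration by parts gives
\[
\E[V(z-Z)^+LZ]=\E\big[V\|DZ\|^2;Z<z\big]-\E\big[(z-Z)^+\langle DV,DZ\rangle\big].
\]
By (\ref{Z}), for almost every $z\in(0,1)$,
\[
(\alpha-C\sqrt z)\,\Phi(z)\le(1+C\sqrt z)\big(z\Phi'(z)-\Phi(z)\big).
\]
Hence $z\Phi'\ge(\alpha+1-C'\sqrt z)\Phi$, and $z^{-\alpha-1}e^{2C'\sqrt z}\Phi(z)$ is non-decreasing on $(0,1]$. Since $\Phi(1)\le\E V$ and $\E[V;Z\le z]\le\Phi(2z)/z$, we obtain
\begin{equation}\label{VZ}
\E[V;Z\le z]\le Cz^\alpha\,\E V
\end{equation}
for $0<z\le1/2$. For $z>1/2$ this inequality is trivial.

\emph{Step 3: return to $Y$.} Let $x\ge\eps$ and $i\ge0$. On the event $\{Y\le x,\ 2^i\le1+\rho/x<2^{i+1}\}$ we have $Z\le2^{i+2}x$ and $|Q|\le2^{-i(\alpha+1)}V$. By (\ref{VZ}),
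\[
\E[|Q|;Y\le x]\le C\,\E V\sum_{i\ge0}2^{-i(\alpha+1)}(2^{i+2}x)^\alpha\le C_n\|Q\|_2\,x^\alpha .
\]
By (\ref{pos}), $x-Y\le x+|R|$. The second bound in (\ref{ball1}) therefore follows from the first, applied to $Q$ and to $QR$. To get (\ref{ball2}), apply the first bound on each interval $[2^ix,2^{i+1}x]$ and sum over $i$.
\end{proof}

Next we isolate the leading term of $m_R$ near the origin. A bound on $|m_R|$ alone would lose a logarithm in total variation when $\alpha=2$.

\begin{lemma}\label{edge}
Suppose $\eps\le1$. Then $|U_R'(x)|\le CMx^{\alpha-1}$ on $[\eps,1]$, and there is a number $\beta$ with $|\beta|\le CM$ such that
\begin{equation}\label{expansion}
\int_\eps^1\big|m_R(x)-\beta(\alpha-1)x^{\alpha-2}\big|\,x^{1-\alpha}dx\le CM .
\end{equation}
\end{lemma}

\begin{proof}
For $Q\in\mathcal H_j$ and $x>0$, equation (\ref{ode}) can be written as
\begin{equation}\label{ode2}
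(x^{-\alpha}U_Q')'=-x^{-\alpha-1}\big(m_{QR}+xU_Q'+(\lambda-1)U_Q\big).
\end{equation}

\emph{Step 1.} We show that for each $Q\in\mathcal P_{4q}$ there is $\beta_Q$ with
\begin{equation}\label{first}
|\beta_Q|+\int_\eps^1\big|m_Q-\beta_Qx^{\alpha-1}\big|\,x^{-\alpha}dx\le C\|Q\|_2 .
\end{equation}
By linearity we may assume $Q\in\mathcal H_j$ and $\|Q\|_2=1$. Put $v=x^{-\alpha}U_Q'$. By (\ref{ball1}) and (\ref{ode2}), $|v|\le C$ and $|v'|\le x^{-\alpha-1}|m_{QR}|+C$ on $[\eps,1]$. Applying (\ref{ball2}) to $QR$, we get
\[
\int_x^y|v'|\le C(\eps/x+y),\qquad \eps\le x\le y\le1 .
\]
In particular, $\int_\eps^1|v'|\le C$, and $|v(x)-v(\sqrt\eps)|\le C(\eps/x+x)$ on $[\eps,1]$. Since $x^{-\alpha}m_Q=\alpha v/x+v'$, estimate (\ref{first}) holds with $\beta_Q=\alpha v(\sqrt\eps)$.

\emph{Step 2.} From now on $Q=R_j$. We show that
\begin{equation}\label{apriori}
|U_Q'(x)|\le CMx^{\alpha-1},\qquad |U_Q(x)|\le CMx^\alpha\qquad(\eps\le x\le1).
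\end{equation}
Let $K=\sup_{[\eps,1]}x^{1-\alpha}|U_Q'(x)|$, which is finite. By (\ref{ball1}), $|U_Q(\eps)|\le CM\eps^\alpha$. Hence $|U_Q(x)|\le C(M+K)x^\alpha$ on $[\eps,1]$.

Fix $x_0\in(0,1)$. Since $\E Q=0$, we have $U_Q'(x)=-\int_x^\infty m_Q$. Lemma \ref{bulk} then gives $|U_Q'|\le C(x_0)M$ on $[x_0,\infty)$. For $\eps\le x\le x_0$, we integrate (\ref{ode2}) over $[x,x_0]$ and apply (\ref{ball2}) to $QR$:
\[
x^{-\alpha}|U_Q'(x)|\le C(x_0)M+CM/x+C(M+K)\log(x_0/x).
\]
As $x\log(x_0/x)\le x_0$, it follows that $K\le C(x_0)M+Cx_0K$, where the last constant does not depend on $x_0$. Choosing $x_0$ small proves (\ref{apriori}).

\emph{Step 3.} Let $\beta_j=\beta_{QR}$ be given by Step 1, so that $|\beta_j|\le CM$. Put $w=x^{-\alpha}U_Q'-\beta_j/x$. By (\ref{ode2}),
\[
xw'=-x^{-\alpha}\big(m_{QR}-\beta_jx^{\alpha-1}\big)-x^{-\alpha}\big(xU_Q'+(\lambda-1)U_Q\big).
\]
By (\ref{first}) and (\ref{apriori}), $\int_\eps^1x|w'|\le CM$ and $|w(1)|\le CM$. Fubini's theorem gives $\int_\eps^1|w|\le|w(1)|+\int_\eps^1x|w'|\le CM$. Finally,
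\[
m_Q-\beta_j(\alpha-1)x^{\alpha-2}=(x^\alpha w)'=x^{\alpha-1}(\alpha w+xw').
\]
Summing over $j$ proves the lemma, with $\beta=\sum_j\beta_j$.
\end{proof}

\subsection{Proof of Theorem \ref{chaos}}
Since $d_{TV}\le1$ and $d_2\le d_W\le2\sqrt\alpha$, we may assume $\eps\le\min\{1,\alpha/2\}$ when proving the upper bounds.

\medskip\noindent\emph{The total variation distance.}
We use Proposition \ref{local} with $x_-=\eps$, for which $\theta(\eps)\le C\eps^\alpha$. Let $g\in\mathcal G_I$. Then $|g|\le C_1$, $|g'(x)|\le1/x$, and
\[
\E[g'(Y)(G_Y-\tau(Y))]=\int_\eps^\infty g'm_R\,dx .
\]
The integral over $[1,\infty)$ is at most $CM$ in absolute value, by Lemma \ref{bulk}. Put $\eta=\max\{1,\eps^{\alpha-2}\}$. On $[\eps,1]$ we have $|g'(x)|\le\eta x^{1-\alpha}$. By (\ref{expansion}),
\[
\Big|\int_\eps^1g'm_R\,dx\Big|\le CM\eta+CM\Big|\int_\eps^1g'(x)x^{\alpha-2}dx\Big| .
\]
Integration by parts bounds the last integral by $C_1(1+\eps^{\alpha-2}+|1-\eps^{\alpha-2}|)=2C_1\eta$. Letting $x_+\to\infty$, we obtain
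\[
d_{TV}\le C(\eps^\alpha+M\eta)\le CM^{\min\{1,\alpha/2\}}.
\]

\medskip\noindent\emph{The distances $d_W$ and $d_2$.}
We use the following result of D\"obler and Peccati \cite[Theorem 2.3]{DP}, after an affine change of variable. For Lipschitz $f$, the equation
\[
xg'(x)+(\alpha-x)g(x)=f(x)-\int f\,d\mu
\]
has a Lipschitz solution on the whole line with $\|g'\|_\infty\le C\|f'\|_\infty$. If $f'$ is also Lipschitz, then so is $g'$, and $\|g''\|_\infty\le C(\|f'\|_\infty+\|f''\|_\infty)$.

By (\ref{ibp}), $\E f(Y)-\int f\,d\mu=-\int g'm_R\,dx$. In the second case this also equals $\int g''U_R'\,dx$. Thus
\[
d_W\le C\int_\R|m_R|\,dx,\qquad d_2\le C\int_\R|U_R'|\,dx .
\]
We split both integrals at $\eps$ and $1$, and use Lemmas \ref{ball}, \ref{edge} and \ref{bulk} on the three pieces:
\begin{align*}
\int_\R|m_R|\,dx&\le C\eps^{\alpha+1}+\Big(|\beta|\,|1-\eps^{\alpha-1}|+CM\max\{1,\eps^{\alpha-1}\}\Big)+CM\le CM^{\min\{1,(\alpha+1)/2\}},\\
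\int_\R|U_R'|\,dx&\le\E[|R|(\eps-Y)^+]+CM\int_\eps^1x^{\alpha-1}dx+CM\le CM .
\end{align*}

\medskip\noindent\emph{The lower bounds.}
Here there is no restriction on $\eps$. Let $X$ have law $\mu$, and put $\chi(t)=\E e^{itF}-\E e^{it(X-\alpha)}$. Solving (\ref{fode}) with $Q=1$ gives
\[
\chi(t)=-e^{-i\alpha t}(1-it)^{-\alpha}\int_0^ts(1-is)^{\alpha-1}\varphi_R(s)\,ds .
\]
By Lemma \ref{bulk}, $|\chi^{(5)}|\le CM$ on $[0,1]$. The first two moments of $F$ and $X-\alpha$ agree, so
\[
\Big|\chi(t)+\frac{ie_3}6t^3-\frac{e_4}{24}t^4\Big|\le CMt^5,\qquad0\le t\le1 .
\]
Let $\phi$ be a smooth probability density supported in $[1/2,1]$. One of the two leading terms of $\chi$ is imaginary and the other is real. Hence, for $0<s\le1$,
\[
\Big|\int\chi(st)\phi(t)\,dt\Big|\ge cMs^4-CMs^5 .
\]
Fix $s$, depending only on $\alpha$ and $q$, such that the right-hand side is at least $cMs^4/2$. The left-hand side equals $|\E\psi(F)-\E\psi(X-\alpha)|$ for the fixed Schwartz function $\psi(y)=\int e^{isty}\phi(t)\,dt$. It is therefore at most $d_K\int|\psi'|$, and also at most $Cd_2$. This proves all the lower bounds.

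\medskip\noindent\emph{Optimality of the exponents.}
Let $\ell=2\alpha$ be an integer, and let $N_1,\dots,N_{\ell+2}$ be independent standard normal elements of $\mathcal H_1$. Then $X=\frac12\sum_{i\le\ell}N_i^2$ has law $\mu$. For small $s>0$ put
\[
F_s=\frac{\sqrt{1-s^2}}2\sum_{i\le\ell}(N_i^2-1)+s\sqrt\alpha\,N_{\ell+1}N_{\ell+2}\in\mathcal H_2 .
\]
This variable has variance $\alpha$, and
\[
e_3=2\alpha\big((1-s^2)^{3/2}-1\big),\qquad e_4=6\alpha\big((1-s^2)^2-1\big)+6\alpha^2s^4 .
\]
Thus $M\asymp s^2$. Since $F_s+\alpha\le X+\alpha s+s\sqrt\alpha\,N_{\ell+1}N_{\ell+2}$,
\begin{equation}\label{neg}
P(F_s+\alpha<-s)\ge P(X\le s)\,P\big(\sqrt\alpha\,N_{\ell+1}N_{\ell+2}<-2-\alpha\big)\ge cs^\alpha .
\end{equation}
The measure $\mu$ gives no mass to the negative half-line. Hence $d_K\ge cM^{\alpha/2}$ and $d_W\ge\E(F_s+\alpha)^-\ge cM^{(\alpha+1)/2}$. Together with the lower bounds already proved, this settles the case $q=2$.

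For even $q>2$, let $\xi_{i,r}$ be the normalized Hermite polynomial of degree $q/2$, evaluated at independent standard normal elements of $\mathcal H_1$. Put $T_i=n^{-1/2}\sum_{r\le n}\xi_{i,r}$. In $F_s$, replace $N_i^2-1$ by $T_i^2-n^{-1}\sum_{r\le n}\xi_{i,r}^2$, replace $N_{\ell+1}N_{\ell+2}$ by $T_{\ell+1}T_{\ell+2}$, and rescale to variance $\alpha$. The result lies in $\mathcal H_q$. By the central limit theorem and the law of large numbers, it converges in law to $F_s$ as $n\to\infty$, and its moments converge by (\ref{hyper}). For $n$ large, depending on $s$, it therefore satisfies $M\asymp s^2$ and the lower bound in (\ref{neg}) with $c/2$ in place of $c$. This completes the proof.\qed

\end{document}
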